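\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Orders of automorphisms in every valency]{A linear bound for the orders of automorphisms of vertex-transitive graphs of every valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poto\v{c}nik, Toledo and Verret asked for which $d$ there is a constant $c_d$ such that every automorphism of a connected $d$-valent vertex-transitive graph on $n$ vertices has order at most $c_dn$. They proved this for $d\le4$. We prove it for every $d$, in a stronger form: every automorphism $g$ has a cycle of length at least $2.83^{-d}$ times the order of $g$. For large $d$ the best constant $c_d$ lies between $2.71^d$ and $2.83^d$. In valency $4$ we replace the known bound $9n$ by $n$, with exactly two exceptions, $K_5$ and $K_{4,4}$. We also bound the exponent of a vertex-stabiliser in terms of the valency for every soluble vertex-transitive group.
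\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs are finite, and graphs are simple. For a permutation $g$, let $o(g)$ be its order and $\ell(g)$ the length of its longest cycle. A cycle of length $o(g)$ is called \emph{regular}. Let $c_d\le\infty$ be the supremum of $o(g)/|V(\Gamma)|$ over all connected $d$-valent vertex-transitive graphs $\Gamma$ and all $g\in\Aut(\Gamma)$.

\subsection*{Previous results}
Poto\v{c}nik, Toledo and Verret \cite[Theorem 1.2]{PTV} proved that $c_3=1$ and $c_4\le9$, and remarked that $c_4$ might be $1$. They also proved that $o(g)\le d\,(2d-2)!\,\ell(g)$ if $g$ lies in an arc-transitive, locally semiprimitive group \cite[Theorem 1.3 and Section 6]{PTV}. They asked for which $d$ the constant $c_d$ is finite \cite[Question 1.1]{PTV}. They also recorded a stronger question of Spiga: is the order of an automorphism fixing a vertex bounded in terms of $d$? To our knowledge these are the best previous results, and $c_d$ was not known to be finite for any $d\ge5$.

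\subsection*{New results}
Put $L(t)=\lcm(1,\dots,t)$, the exponent of $S_t$. Let $G\le\Aut(\Gamma)$ be vertex-transitive, and let $d_1,\dots,d_r$ be the lengths of the orbits of a stabiliser $G_v$ on the neighbourhood $\Gamma(v)$. Define
\[
\Lambda(\Gamma,G)=L(d_1)\cdots L(d_r).
\]

\begin{theorem}\label{main}
Let $\Gamma$ be a connected graph, let $G\le\Aut(\Gamma)$ be vertex-transitive, and let $\Lambda=\Lambda(\Gamma,G)$.
\begin{enumerate}
\item[(a)] For every $g\in G$ there is a vertex $v$ such that $|\gen g_v|$ divides $\Lambda$. In particular,
\[
o(g)\le\Lambda\,\ell(g)\le\Lambda\,|V(\Gamma)|.
\]
\item[(b)] If $G$ is soluble, then the exponent of $G_v$ divides $\Lambda$.
\end{enumerate}
\end{theorem}

We always have $\Lambda<2.83^d$ in valency $d\geq 1$. For arc-transitive groups $\Lambda=L(d)$, with no further hypothesis on the local action. Part (a) answers the question of Poto\v{c}nik, Toledo and Verret, with a nearly optimal rate of growth.

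\begin{corollary}\label{growth}
For every $d\ge3$,
\[
\frac{L(d-1)}{2(d-1)^2}\le c_d<2.83^d .
\]
Consequently $2.71^d<c_d<2.83^d$ for all sufficiently large $d$.
\end{corollary}

In valency $4$ we obtain the exact answer.

\begin{theorem}\label{quartic}
Let $\Gamma$ be a connected $4$-valent vertex-transitive graph on $n$ vertices, other than $K_5$ and $K_{4,4}$. Then every automorphism of $\Gamma$ has order at most $n$. The largest orders for $K_5$ and $K_{4,4}$ are $6$ and $12$, so $c_4=3/2$.
\end{theorem}

The bound $n$ is attained by circulants. Theorem \ref{main}(b) answers Spiga's question for soluble groups; we do not settle that question in general.

The proof uses normal quotients, a method due to Praeger \cite{P}. We show that each quotient step costs a factor dividing $L(e)$, and that it shortens some orbit of $G_v$ on $\Gamma(v)$ by a factor of at least $e$. The idea of finding long cycles by summing fixed point ratios over primes is taken from \cite{GPS,GS}.

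\subsection*{Quoted results}
Besides the prime number theorem and standard facts about finite groups, we use the following.

\begin{enumerate}
\item[(Q1)] (Guest and Spiga \cite[Theorem 1.1]{GS}.) If a primitive group $H$ contains an element with no regular cycle, then $A_m^r\trianglelefteq H\le S_m\wr S_r$ for some $m\ge5$ and $r\ge1$. In particular, every non-trivial normal subgroup of $H$ then has an alternating composition factor $A_m$.
\item[(Q2)] (Bochert; see \cite[Theorem 14.2]{W}.) A primitive subgroup of $S_s$ not containing $A_s$ has index at least $\lfloor(s+1)/2\rfloor!$.
\item[(Q3)] (Scott \cite[p.~328]{S}.) A subgroup of a direct product of non-abelian simple groups that projects onto every factor is a direct product of full diagonal subgroups, one for each part of some partition of the factors.
\item[(Q4)] (Rosser and Schoenfeld \cite[Theorem 12]{RS}.) $\log L(t)<1.03883\,t$ for all $t\ge1$.
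\item[(Q5)] (Poto\v{c}nik and Spiga \cite[Theorem 1.1 and Section 1]{PS}.) If a connected $4$-valent $2$-arc-transitive graph has a non-identity automorphism fixing more than a third of the vertices, then it is one of the eight graphs in the table in Section \ref{sec:four}.
\end{enumerate}

Results (Q1) and (Q5) depend on the classification of finite simple groups. We use (Q5) only for Theorem \ref{quartic}. Theorem \ref{main}(b) uses none of (Q1)--(Q5). Groups act on the right, and $[y,a]=y^{-1}y^a=(a^y)^{-1}a$.

\section{One normal quotient}\label{sec:step}

In this section $\Gamma$ is connected with at least two vertices, and $G\le\Aut(\Gamma)$ is vertex-transitive. We use connectivity in the following form.
\begin{enumerate}
\item[(C)] If a non-trivial subgroup of $G$ fixes a vertex, then it fixes some vertex $u$ and moves a neighbour of $u$.
\end{enumerate}
In particular, if $R\trianglelefteq G$ and $R_v$ fixes $\Gamma(v)$ pointwise, then the same holds at every vertex, and so $R_v=1$.

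Among the minimal normal subgroups of $G$, choose $N$ with orbits as short as possible. Let $K$ be the kernel of the action of $G$ on the set of $N$-orbits. Then $K=NK_u$ for every vertex $u$. Let $e$ be the largest length of an orbit of $K_v$ on $\Gamma(v)$. This does not depend on $v$.

Call a group \emph{$e$-small} if each of its non-trivial subgroups has a proper subgroup of index at most $e$. By (C), the group $K_v$ is $e$-small. The order of an $e$-small group has no prime divisor greater than $e$. Such a group also contains no copy of $A_s$ with $s>\max(e,4)$.

\begin{proposition}\label{dichotomy}
At least one of the following holds.
\begin{enumerate}
\item[(I)] The exponent of $K_v$ divides $L(e)$.
\item[(II)] $N$ is a direct power of a non-abelian simple group, $C_K(N)=1$, and $K$ acts faithfully on every $N$-orbit.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $L=L(e)$ and $B=v^N$. Every $N$-orbit is a $G$-translate of $B$.

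\smallskip
\emph{Case 1: $N_v=1$.}
The subgroup
\[
R=N\gen{x^L:x\in K}=N\gen{x^L:x\in K_v}
\]
is normal in $G$. Since $N_v=1$, we have $R_v=\gen{x^L:x\in K_v}$. This group fixes $\Gamma(v)$ pointwise, so it is trivial. Thus (I) holds.

\smallskip
\emph{Case 2: $N$ is unfaithful on $B$.}
The kernel of $N$ on $B$ is normal in $K$. Let $M$ be a minimal normal subgroup of $K$ contained in it. By (C), $M$ fixes a vertex $u$ and moves a neighbour $w$ of $u$. The group $N$ is abelian or a direct product of non-abelian simple groups, so $N=C_N(M)M$. Hence $K=C_N(M)K_u$.

Let $D$ be the kernel of $K_u$ on the orbit $w^{K_u}$, which has length at most $e$. The group $M\cap D$ is normalised by $K_u$ and by $C_N(M)$, hence by $K$. It is proper in $M$, so it is trivial. Therefore $[M,D]=1$. It follows that $K/C_K(M)$ is a quotient of $K_u/D$, and so has exponent dividing $L$. The same holds for every $G$-conjugate of $M$, and these conjugates generate $N$. Hence
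\[
Q=K/C_K(N)\le\Aut(N)
\]
has exponent dividing $L$.

We claim that $N\rtimes Q$ also has exponent dividing $L$. If $N$ is non-abelian, identify it with its image in $Q$. Then $(x,q)\mapsto(xq,q)$ embeds $N\rtimes Q$ in $Q\times Q$, which proves the claim in this case.

If $N$ is abelian, then $M_w$ is normalised by $NK_w=K$ and is proper in $M$. Thus $M_w=1$ and $|M|=|w^M|\le e$. The $G$-conjugates of $M$ are minimal normal subgroups of $K$ and generate $N$. So $N=M_1\times\dots\times M_t$ for some of these conjugates $M_i$. Then $N\rtimes Q$ embeds in
\[
\prod_i\bigl(M_i\rtimes\Aut(M_i)\bigr)\le\prod_i\Sym(M_i),
\]
and the claim follows again.

An element of $K_v$ that centralises $N$ fixes $B$ pointwise. So the group induced by $K=NK_v$ on $B$ is a quotient of $N\rtimes Q_0$, where $Q_0$ is the image of $K_v$ in $Q$. Its exponent therefore divides $L$. This holds for every $N$-orbit, so the exponent of $K$ divides $L$, and (I) holds.

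\smallskip
\emph{Case 3: $N_v\ne1$ and $N$ is faithful on $B$.}
Then $N$ is non-abelian. Suppose that $C_K(N)\ne1$, and let $N'$ be a minimal normal subgroup of $G$ contained in $C_K(N)$. Each $N'$-orbit lies in an $N$-orbit, so $N'$ is transitive on $B$ by the choice of $N$. Since $N_v$ centralises $N'$, it fixes $B$ pointwise, a contradiction. Thus $C_K(N)=1$. The kernel of $K$ on $B$ meets $N$ trivially, so it centralises $N$ and is trivial. Hence (II) holds.
\end{proof}

Let $\bar\Gamma$ be the graph whose vertices are the $N$-orbits, two distinct orbits being adjacent if an edge of $\Gamma$ joins them. This graph is connected and has fewer vertices than $\Gamma$. The group $\bar G=G/K$ acts on it faithfully and vertex-transitively.

Let $B=v^N$. Every neighbour of $B$ in $\bar\Gamma$ contains a neighbour of $v$. The setwise stabiliser of $B$ in $G$ is $NG_v$, so the quotient map induces an isomorphism
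\begin{equation}\label{stab}
G_v/K_v\cong\bar G_B .
\end{equation}

\begin{lemma}\label{budget}
$L(e)\,\Lambda(\bar\Gamma,\bar G)$ divides $\Lambda(\Gamma,G)$.
\end{lemma}

\begin{proof}
Let $D_1,\dots,D_r$ be the orbits of $G_v$ on $\Gamma(v)$. As $K_v\trianglelefteq G_v$, the orbits of $K_v$ on $D_i$ have a common length $e_i$, and $e=\max_i e_i$. The image $\bar D_i$ of $D_i$ in $V(\bar\Gamma)$ is an orbit of $\bar G_B$. Every orbit of $\bar G_B$ on $\bar\Gamma(B)$ arises in this way.

The fibres of $D_i\to\bar D_i$ are unions of $K_v$-orbits, so $e_i|\bar D_i|\le|D_i|$. Comparing prime powers shows that $L(a)L(b)$ divides $L(c)$ whenever $ab\le c$. Hence $L(e)\Lambda(\bar\Gamma,\bar G)$ divides $\prod_iL(e_i)L(|\bar D_i|)$, which divides $\prod_iL(|D_i|)$.
\end{proof}

\section{Long cycles in case (II)}\label{sec:ss}

In this section $K\le\Sym(B)$ has a transitive normal subgroup $N=T_1\times\dots\times T_k$ with $C_K(N)=1$. Each $T_i$ is isomorphic to a fixed non-abelian simple group $T$. Note that a non-trivial normal subgroup of $N$ fixes no point of $B$. We prove the following.

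\begin{proposition}\label{semisimple}
Suppose that the point stabilisers of $K$ are $e$-small. Then for every cyclic subgroup $X\le K$ there is $v\in B$ such that $|X_v|$ divides $L(e)$.
\end{proposition}

The first lemma disposes of all simple groups except the alternating ones.

\begin{lemma}\label{nonalt}
If $T$ is not isomorphic to an alternating group, then every cyclic subgroup $X\le K$ has a regular orbit on $B$.
\end{lemma}

\begin{proof}
Since $C_K(N)=1$, it suffices to prove the following statement.

\emph{Let a group $NX$ act on a set $B$, possibly unfaithfully. Suppose that $X$ is cyclic, and that $N$ is a normal subgroup which is a direct power of $T$ and acts faithfully and transitively. Then $X_v$ centralises $N$ for some $v\in B$.}

We use induction on $|N|$, the case $N=1$ being trivial. If $N\ne1$, choose a block system $\Delta$ with $|\Delta|>1$ on which $NX$ acts primitively. The image of $N$ in $\Sym(\Delta)$ is a non-trivial direct power of $T$. By (Q1) there is a block $\delta\in\Delta$ whose stabiliser $X_\delta$ acts trivially on $\Delta$.

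Write $N=N_1\times N_2$, where $N_2$ is the kernel of $N$ on $\Delta$. Both factors are normal in $NX$, and $N_1\ne1$. The subgroup $[N_1,X_\delta]$ of $N_1$ acts trivially on $\Delta$. So $X_\delta$ centralises $N_1$.

Let $B'\subseteq\delta$ be an $N_2$-orbit, and let $X'\le X_\delta$ be its setwise stabiliser in $X$. The kernel of $N_2$ on $B'$ is normal in $N$ and fixes a point, so it is trivial. By induction there is $v\in B'$ such that $X'_v$ centralises $N_2$. Now $X_v$ preserves $B'=v^{N_2}$, so $X_v=X'_v$. This group centralises both $N_1$ and $N_2$.
\end{proof}

For $y\in K$, let $f(y)$ be the proportion of points of $B$ fixed by $y$. We use two counting principles.
\begin{enumerate}
\item[(P1)] If $y_1,\dots,y_t$ are conjugates of $y$, and each point is fixed by $y_i$ for at most $t'$ values of $i$, then $f(y)\le t'/t$.
\item[(P2)] If $y$ normalises $A\le N$ and $f(y)>0$, then $y$ has a fixed point $u$ such that
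\[
f(y)\le\Pr\bigl([y,a]\in A_u\bigr),\qquad\text{where $a$ is uniformly distributed in $A$.}
\]
\end{enumerate}
The first is double counting. For the second, take an $A$-orbit on which the proportion of fixed points of $y$ is largest, and a fixed point $u$ in it. Then $y$ fixes $u^{a^{-1}}$ if and only if $y^a$ fixes $u$, that is, if and only if $[y,a]\in A_u$. Note that $y$ normalises $A_u$.

\begin{lemma}\label{moving}
Let $p$ be a prime, and let $y\in K$ be a $p$-element that does not normalise every $T_i$. Then $f(y)\le5^{1-p}$, except possibly when $p=2$ and a point stabiliser contains a copy of $T$. In that case $f(y)\le3/4$.
\end{lemma}

\begin{proof}
Passing to a power of $y$ does not decrease $f(y)$. So we may assume that $y$ permutes $T_1,\dots,T_p$ cyclically, and also that $f(y)>0$. Apply (P2) with $A=T_1\times\dots\times T_p$. For $a=(a_1,\dots,a_p)$, the $i$th coordinate of $[y,a]$ is $(a_{i-1}^y)^{-1}a_i$. Hence coordinates $2,\dots,p$ of $[y,a]$ are independent and uniformly distributed.

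The projections of $A_u$ to $T_1,\dots,T_p$ are permuted transitively by $y$. If they are proper, then they have index at least $5$, and so $f(y)\le5^{1-p}$.

Otherwise (Q3) applies to $A_u$, and the resulting partition is $y$-invariant. Since $p$ is prime and $A_u\ne A$, the group $A_u\cong T$ is a single diagonal subgroup. If $p$ is odd, then
\[
f(y)\le|T|^{2-p}\le60^{2-p}\le5^{1-p}.
\]

If $p=2$, identify $T_1$ and $T_2$ with $T$ so that $A_u=\{(t,t):t\in T\}$. Then $(a,b)^y=(b^\gamma,a^\gamma)$ for some $\gamma\in\Aut(T)$. The condition $[y,(a,b)]\in A_u$ says that $\gamma$ inverts $ab^{-1}$. It is classical that the set $I$ of elements inverted by $\gamma$ has size at most $3|T|/4$. Indeed, suppose it is larger. For each $t\in I$, more than half of the elements $x\in T$ then satisfy $x,tx\in I$, and all such $x$ commute with $t$. So $I\subseteq Z(T)$, which is absurd.
\end{proof}

\begin{lemma}\label{five}
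Suppose that the point stabilisers of $K$ have order prime to $5$. Let $y\in K$ normalise $T_1=A_m$ and act on it as $\pi\in S_m$. If some $3$-set $S$ satisfies $|S\cap S^\pi|=1$, then $f(y)\le1/3$.
\end{lemma}

\begin{proof}
Let $a\in T_1$ be a $3$-cycle on $S$. Then $y^{-1}y^a=(a^\pi)^{-1}a$ is a $5$-cycle, so $y$ and $y^a$ have no common fixed point. Conjugating by $a$ and $a^2$ shows that no two of $y,y^a,y^{a^2}$ have a common fixed point. Now apply (P1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{semisimple}]
By Lemma \ref{nonalt} we may assume that $T=A_m$ with $m\ge5$. For a prime $p\le e$, let $s_p$ be the least power of $p$ exceeding $e$. Thus $s_p\ge p^2$. Let $P$ be the set of primes $p\le e$ such that $s_p$ divides $|X|$. For $p\in P$, let $y_p\in X$ have order $s_p$.

All prime divisors of $|X_v|$ are at most $e$. So if $|X_v|$ does not divide $L(e)$, then some $y_p$ fixes $v$. It therefore suffices to prove that
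\begin{equation}\label{sum}
\sum_{p\in P}f(y_p)<1 .
\end{equation}
If $y_p$ does not normalise every $T_i$, then Lemma \ref{moving} bounds $f(y_p)$. Otherwise, since $C_K(N)=1$, the element $y=y_p$ induces an automorphism of order $s=s_p$ on some factor, say $T_1$. We now bound $f(y)$ in this situation.

\smallskip
\emph{The case $m=6$.}
The Sylow subgroups of $\Aut(A_6)$ for odd primes are elementary abelian, so $p=2$. The commutators $[y,a]$ with $a\in T_1$ generate a non-trivial normal subgroup of $T_1$, hence all of $T_1$. Since $|T_1|=360$ is a product of six primes, there are six commutators $[y,a_1],\dots,[y,a_6]$ that generate $T_1$. So $y,y^{a_1},\dots,y^{a_6}$ have no common fixed point, and $f(y)\le6/7$ by (P1). All odd primes in $P$ are covered by Lemma \ref{moving}. The sum in \eqref{sum} is therefore at most
\[
\frac67+\sum_{j\ge1}25^{-j}=\frac67+\frac1{24}<1 .
\]

\emph{The case $m\ne6$.}
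Now $y$ acts on $T_1$ as a permutation $\pi\in S_m$ with a cycle $c$ of length $s$.

Suppose that $s=4$. Then $e\le3$, so the point stabilisers have order prime to $5$. Write $c=(1\,2\,3\,4)$. Take $S=\{1,3,5\}$ if $\pi$ fixes $5$, and $S=\{1,2,5\}$ otherwise. Lemma \ref{five} gives $f(y)\le1/3$.

Suppose that $s\ge8$ and $f(y)>0$. Let $Y$ be the support of $c$, and apply (P2) with $A=\Alt(Y)\le T_1$. Since $s>e$, we have $A_u\ne A$. The group $H=A_u\gen c\le\Sym(Y)$ is transitive. It does not contain $A$: otherwise $A_u\trianglelefteq A$, so $A_u=1$ and $H$ would be cyclic. The non-empty fibres of the map $a\mapsto[y,a]=[c,a]$ have size $|C_A(c)|\le s$. Hence
\[
f(y)\le\frac{s|A_u|}{|A|}\le\frac{2s}{|\Sym(Y):H|}.
\]
If $H$ is primitive, its index is at least $\lfloor(s+1)/2\rfloor!\ge2^{s/2-1}$ by (Q2). If $H$ preserves a partition into $b$ blocks of size $h$, where $b,h\ge2$, its index is at least
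\[
\frac{s!}{(h!)^b\,b!}=\prod_{j=2}^{b}\binom{jh-1}{h-1}\ge2^{(h-1)(b-1)}\ge2^{s/2-1}.
\]
Evaluating these expressions exactly shows that the index is at least $24$ for $s=8$, and at least $120$ for $s=9$. Thus
\[
f(y)\le\tfrac23\quad(s=8),\qquad
f(y)\le\tfrac3{20}\quad(s=9),\qquad
f(y)\le4s\,2^{-s/2}\quad(s\ge16).
\]
The last bound decreases with $s$. It equals $1/4$ at $s=16$ and is less than $1/50$ at $s=25$. For $p\ge7$ it is at most $4p^22^{-7p/2}<5^{1-p}$ at $s=p^2$. Together with Lemma \ref{moving}, this gives
\[
\sum_{p\in P}f(y_p)\le\frac34+\frac3{20}+\frac1{50}+\sum_{j\ge6}5^{-j}<1 .\qedhere
\]
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{growth}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Iterate the construction of Section \ref{sec:step} until one vertex remains. This gives pairs
\[
(\Gamma,G)=(\Gamma_0,G_0),\ (\Gamma_1,G_1),\ \dots,\ (\Gamma_t,G_t),
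\]
with $G_t=1$. For $j<t$ we have subgroups $N_j\le K_j\trianglelefteq G_j$ and an integer $e_j$, and $G_{j+1}=G_j/K_j$. By Lemma \ref{budget},
\begin{equation}\label{total}
\prod_{j<t}L(e_j)\quad\text{divides}\quad\Lambda .
\end{equation}
For a vertex $v$ of $\Gamma$, write $v_j$ for its image in $\Gamma_j$.

(a) Let $X=\gen g$, and let $X_j$ be its image in $G_j$. The quotient map sends $(X_j)_{v_j}$ into $(X_{j+1})_{v_{j+1}}$ with kernel $(X_j\cap K_j)_{v_j}$. Hence
\begin{equation}\label{layers}
|X_v|\quad\text{divides}\quad\prod_{j<t}\bigl|(X_j\cap K_j)_{v_j}\bigr| .
\end{equation}
We choose $v_t,v_{t-1},\dots,v_0=v$ in this order. Suppose that $v_{j+1}$ has been chosen. It is an $N_j$-orbit $B$ on $V(\Gamma_j)$. We choose $v_j\in B$ so that $|(X_j\cap K_j)_{v_j}|$ divides $L(e_j)$. In case (I) of Proposition \ref{dichotomy}, any point of $B$ will do. In case (II), such a point exists by Proposition \ref{semisimple}.

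By \eqref{total} and \eqref{layers}, $|X_v|$ divides $\Lambda$. Finally, $o(g)=|X_v|\,|v^X|\le\Lambda\,\ell(g)$.

(b) If $G$ is soluble, then (I) holds at every step. By \eqref{stab}, $G_v$ has a normal series with factors $(K_j)_{v_j}$. So its exponent divides $\prod_jL(e_j)$, and hence divides $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
Since $d_1+\dots+d_r=d$, (Q4) gives $\log\Lambda<1.03883\,d$. As $\log2.83>1.04$, the upper bound follows from Theorem \ref{main}(a).

For the lower bound we generalise the simplest split Praeger--Xu graphs (see \cite[Section 5]{PTV}). Put $t=d-1$. Take the vertex set $\mathbb Z_{2t}\times\{1,\dots,t\}$, with edges
\[
(2j,x)\sim(2j+1,x),\qquad(2j+1,x)\sim(2j+2,y)\qquad\text{for all }j,x,y .
\]
This graph is connected, has valency $d$, and has $2t^2$ vertices. It admits the automorphisms $(i,x)\mapsto(i+2,x)$ and $(i,x)\mapsto(1-i,x)$. It also admits the group $(S_t)^t$, whose $j$th factor ($0\le j<t$) permutes the second coordinate of the vertices with $i\in\{2j,2j+1\}$. So the graph is vertex-transitive.

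An element of $(S_t)^t$ whose $j$th component is a $(j+1)$-cycle for each $j$ has order $L(t)$. This proves the lower bound. The last assertion follows because $\log L(t)\sim t$ by the prime number theorem, and $\log2.71<1$.
\end{proof}

For the group just constructed, $\Lambda=L(d-1)$. So in these examples the bound $o(g)\le\Lambda|V(\Gamma)|$ is attained up to the factor $2(d-1)^2$. Taking the Cartesian product with a cycle of large prime length gives the same ratio $o(g)/|V(\Gamma)|$ for arbitrarily large graphs of valency $d+2$.

\section{Valency four}\label{sec:four}

We now prove Theorem \ref{quartic}. Let $\Gamma$ be a connected $4$-valent vertex-transitive graph on $n$ vertices. Let $G=\Aut(\Gamma)$, $g\in G$ and $X=\gen g$. If $X$ has a regular orbit, then $o(g)\le n$. So assume that $X_v\ne1$ for every vertex $v$.

By (C), every prime dividing $|G_v|$ divides the order of the local group $G_v^{\Gamma(v)}\le S_4$. In particular, $G_v$ is a $\{2,3\}$-group. If $G_v$ were a $p$-group, then every $X_v$ would contain the unique subgroup of order $p$ in $X$. This is impossible, as $X$ acts faithfully. So the local group is $A_4$, $S_4$, or $S_3$ fixing one neighbour.

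\subsection{Local group $A_4$ or $S_4$}
Here $\Gamma$ is $2$-arc-transitive. Every vertex is fixed by a subgroup of $X$ of order $2$ or $3$. There are at most two such subgroups, so one of them fixes at least half of the vertices. By (Q5), $\Gamma$ is one of the following graphs.
\[
\begin{array}{l|c|c|c}
\Gamma&n&\Aut(\Gamma)&\text{largest element order}\\\hline
K_5&5&S_5&6\\
K_{4,4}&8&S_4\wr S_2&12\\
K_{5,5}-5K_2&10&S_5\times C_2&10\\
\text{bipartite complement of the Heawood graph}&14&\mathrm{PGL}_2(7)&8\\
\text{the $4$-cube}&16&C_2\wr S_4&8\\
\text{incidence graph of }\mathrm{PG}(2,3)&26&\Aut(\mathrm{PSL}_3(3))&13\\
\text{Kneser graph }K(7,3)&35&S_7&12\\
\text{standard double cover of }K(7,3)&70&S_7\times C_2&14
\end{array}
\]
In the notation of \cite{PS}, these are $\Psi_1,\dots,\Psi_6$ together with the only $2$-arc-transitive Praeger--Xu graphs, namely $C(4,1)=K_{4,4}$ and the $4$-cube $C(4,2)$. For the element orders in the two projective groups, see \cite{ATLAS}. Only $K_5$ and $K_{4,4}$ have an automorphism of order greater than $n$.

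\subsection{Local group $S_3$}
Now $\Lambda=L(1)L(3)=6$. Use the notation of Section \ref{sec:main}. Since $L(e)$ is even for $e\ge2$, \eqref{total} shows that at most one index $j$ has $e_j>1$. If $e_i=1$, then $(K_i)_{v_i}=1$. As $G_v\ne1$, there is exactly one index $j$ with $e_j>1$. By \eqref{stab}, the quotient maps give an isomorphism
\begin{equation}\label{iso}
G_v\cong(G_j)_{v_j}=(K_j)_{v_j}.
\end{equation}
We treat the two cases of Proposition \ref{dichotomy} at step $j$.

\subsubsection*{Case (I)}
The exponent of $G_v$ divides $6$, so $|X_v|\in\{2,3,6\}$ for every $v$. The groups $X_v$ have trivial intersection, so both $2$ and $3$ occur. The ratio $n/o(g)$ is the sum of $1/|X_v|$ over a set of representatives of the $X$-orbits. If $X$ has at least three orbits, then
\[
\frac n{o(g)}\ge\frac12+\frac13+\frac16=1,
\]
as required.

Suppose instead that $X$ has exactly two orbits. Then there are adjacent vertices $u,w$ with $X_u=\gen{z_3}$ of order $3$ and $X_w=\gen{z_2}$ of order $2$. Call a neighbour of a vertex $x$ \emph{blue} if $G_x$ moves it. This relation is symmetric, because all vertex-stabilisers have the same order.

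The three blue neighbours of $u$ form the orbit $w^{\gen{z_3}}$, which $z_2$ fixes pointwise. So $u'=u^{z_2}\ne u$ has the same blue neighbours as $u$. Let $u''$ be the third blue neighbour of $w$. Having the same blue neighbours is a $G$-invariant equivalence relation. The class of $u$ lies in $\{u,u',u''\}$, and $G_w$ is $2$-transitive on this set. So the class is exactly $\{u,u',u''\}$.

Now $z_3$ fixes $u$ and $u'$, while $z_2$ swaps them. Both elements therefore fix $u''$. Thus $|X_{u''}|=6$, which gives a third orbit, a contradiction.

\subsubsection*{Case (II)}
Write $K=K_j$ and $N=N_j=T_1\times\dots\times T_k$, and let $B$ be any $N$-orbit on $V(\Gamma_j)$. We show that every cyclic subgroup of $K$ has a regular orbit on $B$. By \eqref{layers}, $X$ then has a regular orbit on $V(\Gamma)$, contrary to our assumption.

By Lemma \ref{nonalt} we may assume that $T_i\cong A_m$. The point stabilisers of $K$ are $\{2,3\}$-groups, and $\frac35+\frac13<1$. So it suffices to prove, for $z\in K$, that
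\[
f(z)\le\tfrac35\ \text{ if }o(z)=2,\qquad f(z)\le\tfrac13\ \text{ if }o(z)=3 .
\]
No point stabiliser contains $A_m$, so Lemma \ref{moving} gives these bounds if $z$ moves a simple factor. We may therefore assume that $z$ normalises $T_1=A_m$ and induces a non-trivial automorphism $\pi$ on it.

\smallskip
\emph{Suppose that $o(z)=2$.}
We claim that either $\pi$ inverts an element of order $5$, or $\pi$ normalises a subgroup $A\cong A_5$ and acts on it as a transposition. There are four possibilities.
\begin{itemize}
\item If $\pi\in S_m$ is a transposition, take for $A$ the alternating group on a $5$-set containing its support.
\item If $\pi\in S_m$ has at least two $2$-cycles and a fixed point, then it inverts a $5$-cycle.
\item If $\pi\in S_m$ has no fixed point, then it acts as a triple transposition on the alternating group of an invariant $6$-set. An outer automorphism of $S_6$ reduces this to the first possibility.
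\item If $m=6$ and $\pi\notin S_6$, then $\pi$ lies in the unique class of involutions in $\mathrm{PGL}_2(9)\setminus\mathrm{PSL}_2(9)$; see \cite{ATLAS}. This class contains reflections of a dihedral subgroup of order $20$, so $\pi$ inverts an element of order $5$.
\end{itemize}

If $z$ inverts an element $a$ of order $5$, then the product of any two of the five conjugates $z^{a^i}$ has order $5$. So $f(z)\le1/5$ by (P1).

Otherwise, take ten $A$-conjugates of $z$ that induce the ten transpositions on $A$. Those fixing a given point generate a group of order prime to $5$. The corresponding transpositions are therefore the edges of a disconnected graph on five points, so there are at most six of them. By (P1), $f(z)\le3/5$.

\smallskip
\emph{Suppose that $o(z)=3$.}
Then $\pi\in A_m$. If $\pi$ has two $3$-cycles, say $(1\,2\,3)$ and $(4\,5\,6)$, apply Lemma \ref{five} with $S=\{1,2,4\}$.

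So let $\pi$ be a $3$-cycle. If $m\ge6$, take $T_1$-conjugates of $z$ inducing $(1\,2\,3)$, $(3\,4\,5)$ and $(5\,6\,1)$. The product of any two has order divisible by $5$, so $f(z)\le1/3$ by (P1).

Finally let $m=5$. We first show that no Klein four-group $E\le T_1$ fixes a vertex of $\Gamma_j$. Since $O_2(S_3)=1$, the group $O_2(G_v)$ fixes $\Gamma(v)$ pointwise. Every neighbour of $v_j$ is the image of a neighbour of $v$. So by \eqref{iso}, $O_2((G_j)_u)$ fixes $\Gamma_j(u)$ pointwise for every vertex $u$ of $\Gamma_j$. If $E$ fixes $u$, then the $\{2,3\}$-group $(T_1)_u$ is $E$ or $A_4$. Hence
\[
E\trianglelefteq(T_1)_u\trianglelefteq N_u\trianglelefteq(G_j)_u ,
\]
and so $E\le O_2((G_j)_u)$. Thus $E$ fixes all neighbours of every vertex that it fixes. By (C), it fixes no vertex.

Now take $T_1$-conjugates of $z$ inducing $(1\,2\,3)$, $(1\,2\,4)$ and $(1\,2\,5)$. Any two of them generate a subgroup of $T_1\gen z$ that induces $A_4$ on $T_1$. The derived group of this subgroup lies in $T_1$, and so is a Klein four-group. Hence no two of the three conjugates have a common fixed point, and $f(z)\le1/3$ by (P1).

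This completes the proof of Theorem \ref{quartic}.\qed

\end{document}
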